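\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\s}{\Sigma}
\newcommand{\e}{\varepsilon}
\newcommand{\hW}{\widehat W}
\newcommand{\tr}{\operatorname{tr}}

\title{Tame and Wild Tangential Singularities of Filippov Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which invisible two-fold singularities of Filippov systems in $\R^n$, $n\ge3$, can give birth to chaos made of crossing orbits. Recurrence requires the two vector fields to be anticollinear. In that case the return map is exactly a midpoint scheme for a smooth vector field $W$ with an equilibrium. If the linear part of $W$ has at most one eigenvalue on the imaginary axis, then every small recurrent crossing orbit of every nearby system is a one-loop cycle, and the cyclicity equals the multiplicity of the equilibrium. In all other cases horseshoes bifurcate.

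It follows that, in a generic one-parameter family, at most one crossing cycle, of whatever period, is born at a point of the switching manifold. With two parameters there is no bound: in dimension three we find a codimension-two T-singularity whose generic unfoldings have H\'enon-like strange attractors, and infinitely many stable crossing limit cycles, arbitrarily close to it. Finally, we prove that the semi-linear cusp-fold model of Cespedes, Cristiano and Gomide is chaotic, and we deduce that horseshoes occur in every transversal unfolding of an open class of anticollinear cusp-cusp singularities.

\medskip
\noindent\emph{Keywords:} Filippov systems, T-singularity, cusp-cusp singularity, crossing limit cycle, cyclicity, strange attractor.
\end{abstract}

\tableofcontents

\section{Introduction}

A Filippov system $Z=(X,Y)$ follows one smooth vector field on each side of a switching manifold $\s$ \cite{F}. Where both fields are tangent to $\s$, orbits can wind around a point at which neither field vanishes. Such a point behaves like an equilibrium, and the first task of bifurcation theory is to say which recurrent motions can be born from it. In the plane this amounts to counting the fixed points of a monotone map. From dimension three on, a cycle may make many loops before it closes, and recurrent orbits need not close at all.

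The main example is the invisible two-fold, or T-singularity, whose return map is a product of two involutions \cite{Te,GT}. When $X$ and $Y$ become anticollinear at it, a crossing limit cycle (CLC) bifurcates \cite{CJ,CPFP}. Among further degeneracies, a pseudo-Bautin bifurcation is studied in \cite{ICV} and tangent fold curves in \cite{CCG2}. In \cite{CT}, any number of limit cycles is obtained from a two-fold of infinite codimension. The recent classification of codimension-one singularities in \cite{ETT} leaves double tangencies aside.

Our starting point is the paper of Cespedes, Cristiano and Gomide \cite{CCG} on the cusp-fold. They find one CLC and a polycycle in codimension two, by locating the zeros of a displacement map, which detects cycles with one loop. In their semi-linear model they observe a multiplier $-1$, and they leave open whether period doubling and chaos follow.

The chaos known to be associated with T-singularities is of two kinds. The nondeterministic chaos of \cite{CJ} relies on sliding and on the loss of uniqueness of solutions. The crossing horseshoes of Gomide and Teixeira \cite{GT2}, which are the closest to ours, are derived from an assumed global connection. So is the sliding chaos of \cite{NPV}. We know of no earlier result in which deterministic crossing chaos is born from a tangential singularity of finite codimension. The contributions of this paper are the following.

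\begin{itemize}
\item[(i)] A complete dichotomy for invisible two-folds, in every dimension and with no genericity hypothesis. The spectrum of one matrix decides between one-loop cycles only, with a sharp bound for their number, and horseshoes. See Theorems \ref{reduction} and \ref{dichotomy}.
\item[(ii)] Strange attractors and infinitely many stable CLCs in generic unfoldings of a codimension-two T-singularity. See Theorem \ref{hopf}.
\item[(iii)] The exact number of parameters at which crossing chaos starts to be born on $\s$ in generic three-dimensional families. It is two. See Theorem \ref{threshold}.
\item[(iv)] A horseshoe in the model of \cite{CCG}, and horseshoes in \emph{every} transversal unfolding of an open class of codimension-three cusp-cusps. See Proposition \ref{toy} and Theorem \ref{cusp}.
\end{itemize}

Several tools come from smooth dynamics. The formal embedding of a map in a flow is due to Takens \cite{Ta}, and the use of flat perturbations follows \cite{BV,BRS}. Logarithmic return maps near a perturbed separatrix loop are classical; see \cite{WO}. The horseshoe in (iv) comes from an anti-integrable limit in the sense of \cite{AA}, and Theorem \ref{cusp} is in the spirit of \cite{IR}. We do not study sliding orbits, nor the period-doubling cascades suggested in \cite{CCG}.

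\section{Preliminaries}

Let $D\subset\R^n$, $n\ge3$, be a closed ball centered at the origin. Let $f=z$ be the last coordinate, and let $\s$ be the zero set of $f$ in the interior of $D$. We write $\Omega^\infty$ for the space of pairs $Z=(X,Y)$ of $C^\infty$ vector fields on $D$, where $X$ acts in $\{f>0\}$ and $Y$ in $\{f<0\}$. Families $Z_\mu$ are $C^\infty$, with $\mu$ in a closed ball. All function spaces carry the $C^\infty$ topology. Lie derivatives are written $Xf$, $X^2f$, and so on.

An \textbf{$X$-arc} is a piece of orbit of $X$ with ends on $\s$ and interior in $\{f>0\}$. A \textbf{$Y$-arc} is defined in the same way in $\{f<0\}$. A \textbf{crossing orbit} is an infinite alternating concatenation of arcs whose ends lie in $\s^c=\{Xf\,Yf>0\}$. A $Y$-arc followed by an $X$-arc is a \textbf{loop}, and the \textbf{return map} sends the first point of a loop to its last point.

A crossing orbit is \textbf{recurrent} if it comes from a recurrent point of the return map. It is a \textbf{$k$-loop crossing cycle} if it comes from a point of least period $k$, and a \textbf{CLC} if this point is moreover an isolated fixed point of the $k$-th iterate. A \textbf{crossing horseshoe} is the union of the crossing orbits through a compact set on which an iterate of the return map is conjugate to a subshift of finite type with positive entropy.

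\begin{definition}
Let $Z_0\in\Omega^\infty$ and $p\in\s$. Below, $\mathcal U$ and $U$ denote neighborhoods of $Z_0$ and of $p$.
\begin{enumerate}
\item The \textbf{cyclicity} of $p$ is the least $N\le\infty$ for which there are $\mathcal U,U$ such that each $Z\in\mathcal U$ has at most $N$ crossing cycles in $U$. Cycles with any number of loops are counted.
\item The point $p$ is \textbf{tame} if there are $\mathcal U,U$ such that every recurrent crossing orbit in $U$ of every $Z\in\mathcal U$ is a one-loop cycle.
\item The point $p$ is \textbf{wild} if, for all $\mathcal U,U$, some $Z\in\mathcal U$ has a crossing horseshoe in $U$.
\end{enumerate}
\end{definition}

A wild point is not tame and has infinite cyclicity. Most points produce no recurrence at all.

\begin{lemma}\label{trivial}
The point $p$ is tame with cyclicity zero unless $X_0f(p)=Y_0f(p)=0$, $X_0^2f(p)\le0\le Y_0^2f(p)$, and the segment joining $X_0(p)$ and $Y_0(p)$ contains $0$.
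\end{lemma}

\begin{proof}
On an $X$-arc, $f$ has an interior maximum, where $Xf=0$ and $X^2f\le0$. On a $Y$-arc there is a point where $Yf=0$ and $Y^2f\ge0$. So if one of the first two conditions fails, nearby systems have no loops near $p$. If the segment misses $0$, some linear function is positive on both vectors. It increases strictly along all crossing orbits near $p$ of nearby systems.
\end{proof}

In particular, the nonexistence theorem of \cite{CCG} for cusp-folds of degree one holds for cycles with any number of loops.

We call $p$ an \textbf{invisible two-fold} if $Xf(p)=Yf(p)=0$ and $X^2f(p)<0<Y^2f(p)$. It is a T-singularity if the two tangency sets meet transversally, which we do not assume. It is \textbf{anticollinear} if $Y(p)$ is a negative multiple of $X(p)$. For $n=3$, $p$ is a \textbf{cusp} of $X$ if $Xf(p)=X^2f(p)=0\ne X^3f(p)$ and $df$, $d(Xf)$, $d(X^2f)$ are independent at $p$.

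Consider a one-parameter $C^\infty$ family $F_c$ of local diffeomorphisms of a surface. Suppose that $F_0$ has a periodic saddle with multipliers $0<\lambda<1<\Lambda$, $\lambda\Lambda\neq1$. We say that the family has a \textbf{generic tangency} at $c=0$ if the invariant manifolds of the saddle have a quadratic tangency that unfolds with nonzero speed, and if $(\lambda,\Lambda)$ satisfies the nonresonance conditions $\lambda^i\Lambda^j\ne1$ that give the finitely smooth linearization used in \cite{MV}. Locally in $(\lambda,\Lambda)$, these conditions are finite in number. A nearby family has a generic tangency at a nearby parameter.

\begin{theorem}[Newhouse, Robinson, Mora and Viana \cite{N,R,MV}; see \cite{PT}]\label{NMV}
Let $F_c$ have a generic tangency at $c=0$ with $\lambda\Lambda<1$, and let $\mathcal V$ be a neighborhood of the closure of the orbit of tangency. Every neighborhood of $c=0$ contains:
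\begin{itemize}
\item[(a)] an interval on which $F_c$ has a hyperbolic horseshoe in $\mathcal V$;
\item[(b)] an interval with a residual subset on which $F_c$ has infinitely many periodic sinks in $\mathcal V$;
\item[(c)] a set of positive Lebesgue measure on which $F_c$ has a H\'enon-like strange attractor in $\mathcal V$.
\end{itemize}
\end{theorem}

If $\lambda\Lambda>1$, the theorem applies to $F_c^{-1}$ and gives sources and repellers.

\section{Main Results}

By Lemma \ref{trivial}, only anticollinear invisible two-folds need to be studied. The first theorem attaches a smooth vector field to each of them.

\begin{theorem}\label{reduction}
Let $p$ be an anticollinear invisible two-fold of $Z_0$. For $Z$ near $Z_0$ there are coordinates $(x,w)\in\R\times\R^{n-2}$ on $\s$ near $p$, and a smooth vector field $W=(A,B)$ in variables $(\rho,\omega)\in\R\times\R^{n-2}$ near $0$. Both depend continuously on $Z$ and smoothly on parameters. For $Z=Z_0$, the point $p$ is the origin and $W_0(0)=0$. The following hold.
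\begin{itemize}
\item[(a)] The crossing orbits near $p$ correspond to the orbits contained in $\{x>0\}$ of the local diffeomorphism
\begin{equation}\label{scheme}
\varphi:(h-A,\ \omega-hB)\longmapsto(h+A,\ \omega+hB),\qquad (A,B)=W(h^2/2,\omega),
\end{equation}
which is the return map on these orbits.
\item[(b)] Every small perturbation of $W$ supported near $0$ is realized, on $\{\rho\ge0\}$, by a small perturbation of $Y$. The same holds for families.
\item[(c)] For $Z=Z_0$, $\varphi$ has the same Taylor series at $0$ as the time-one map of a vector field
\begin{equation}\label{V}
V(x,w)=2\bigl(\widehat A(x^2/2,w),\ x\widehat B(x^2/2,w)\bigr),
\end{equation}
where $\hW=(\widehat A,\widehat B)$ has the same $1$-jet as $W_0$. The Taylor series of $\hW$ is determined by $Z_0$ up to a change of coordinates and multiplication by a positive function.
\end{itemize}
\end{theorem}

We call $W$ the \textbf{averaged field} and put $M=DW_0(0)$. By (c), $M$ is an invariant of the singularity up to conjugacy and a positive factor. For $n=3$ it is computed in Proposition \ref{formula}.

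If $M$ is invertible, the \textbf{multiplicity} of $p$ is $m=1$. If $0$ is a simple eigenvalue, take linear coordinates $(s,u)$ in which $M=\operatorname{diag}(0,M')$, and write $W_0=(W_0^c,W_0^h)$. The equation $W_0^h=0$ defines a curve $u=u_*(s)$, and $m\le\infty$ is the order of vanishing of $W_0^c(s,u_*(s))$ at $s=0$.

\begin{theorem}[Dichotomy]\label{dichotomy}
Let $p$ be an anticollinear invisible two-fold of $Z_0$ in $\R^n$, $n\ge3$. Count the eigenvalues of $M$ with algebraic multiplicity.
\begin{itemize}
\item[(i)] If at most one eigenvalue lies on the imaginary axis, then $p$ is tame and its cyclicity is exactly $m$. For each finite $k\le m$, arbitrarily small perturbations have $k$ hyperbolic CLCs arbitrarily close to $p$.
\item[(ii)] Otherwise $p$ is wild.
\end{itemize}
In particular, for $n=3$, $p$ is wild if and only if $\tr M=0$ and $\det M\ge0$.
\end{theorem}

\begin{definition}
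For $n=3$, we say that $p$ is of \textbf{Hopf type} if $\tr M=0<\det M$. Its \textbf{index} $\ell$ is the first Lyapunov coefficient of $\hW$.
\end{definition}

Such a point is a T-singularity, since the tangency curves are $x=0$ and $x=-A(0,w)$, and $\tr M=0<\det M$ forces $\partial_\omega A\ne0$. It has codimension two, the conditions being anticollinearity and $\tr M=0$. The sign of $\ell$ is an invariant. By Lemma \ref{model} below, $\ell\ne0$ on an open and dense set of these singularities. Reversing time changes the sign of $\ell$.

\begin{theorem}\label{hopf}
Let $n=3$, and let $p$ be a T-singularity of Hopf type of $Z_0$ with $\ell<0$. There is a residual set of two-parameter unfoldings $Z_\mu$ of $Z_0$ with the following property. For every neighborhood $U$ of $p$, every neighborhood of $\mu=0$ contains a line segment on which there are:
\begin{itemize}
\item[(a)] an interval where $Z_\mu$ has a hyperbolic crossing horseshoe in $U$;
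\item[(b)] an interval with a residual subset where $Z_\mu$ has infinitely many stable CLCs in $U$;
\item[(c)] a set of positive length where $Z_\mu$ has a H\'enon-like strange attractor of crossing orbits in $U$.
\end{itemize}
If $\ell>0$, the same holds after reversing time.
\end{theorem}

These orbits never slide and never meet a tangency point, so the dynamics on them is deterministic.

\begin{theorem}[Threshold]\label{threshold}\leavevmode
\begin{itemize}
\item[(i)] For every $n\ge3$ there is a residual set of one-parameter families in which, for every parameter value, every point of $\s$ is tame and has cyclicity at most one.
\item[(ii)] For $n=3$ there is a nonempty open set of two-parameter families each of which contains a wild T-singularity. For a residual subset of these families, conclusions (a)--(c) of Theorem \ref{hopf} hold at this singularity.
\end{itemize}
\end{theorem}

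Theorem \ref{hopf} says nothing about an individual family; see Remark \ref{optimal}. With one more parameter, chaos is forced by an explicit condition on a finite jet.

Let $n=3$, let $p$ be a cusp of $X_0$ with $X_0^3f(p)<0$, and multiply $f$ by a positive constant so that $X_0^3f(p)=-1$. For an unfolding $Z_\mu$, use the coordinates $(x,y,z)=(-X_\mu^2f,-X_\mu f,f)$. Then $X_\mu=(-X_\mu^3f,x,-y)$. Suppose that $Y_0(p)$ is a negative multiple of $X_0(p)$. After multiplication by a positive function, which does not change its orbits,
\begin{equation}\label{cuspform}
Y_\mu=\bigl(-1,\ a_0+a_1x+R_2,\ c_0+c_1x+c_2x^2+c_3y+R_3\bigr).
\end{equation}
The coefficients depend on $\mu$, and $R_j$ has weight at least $j$ when $x,y,z$ have weights $1,2,3$. At $\mu=0$ we have $a_0=c_0=0$. The point $p$ is also a cusp of $Y_0$ exactly when $c_1=0$, $c_3\ne0$ and $2c_2\ne a_1c_3$ at $\mu=0$. We then call $p$ an \textbf{anticollinear cusp-cusp}. It has codimension three. A three-parameter unfolding is \textbf{transversal} if $\mu\mapsto(a_0,c_0,c_1)$ is a local diffeomorphism.

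\begin{theorem}\label{cusp}
There is $\delta_0>0$ with the following property. Let $p$ be an anticollinear cusp-cusp with $c_3>0$, $|a_1|<\delta_0$ and $|c_2|<\delta_0c_3$. Let $Z_\mu$ be any transversal unfolding, and $U$ any neighborhood of $p$. For an open set of parameters accumulating at $0$, $Z_\mu$ has a hyperbolic crossing horseshoe in $U$, which contains a $k$-loop CLC for every $k\ge1$.
\end{theorem}

The families that contain such a point and unfold it transversally form an open set, which includes polynomial families.

\section{Toy-Model Applications}

\subsection{The criterion in coordinates and a wild piecewise linear system}

Let $n=3$. Using the normal form of a fold and a change of time, an anticollinear invisible two-fold can be written as
\[
X=(1,0,-x),\qquad Y=\bigl(-1,\ b_1x+b_2x^2+b_3y+b_4z+R,\ -\gamma(x+d_1y+d_2x^2+d_3z)+R'\bigr).
\]
Here $\gamma>0$, and $R,R'$ have weight at least $3$ when $x,y,z$ have weights $1,2,2$.

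\begin{prop}\label{formula}
In these coordinates,
\[
\tr M=b_3+\tfrac13(2d_2-2\gamma d_3-b_1d_1),\qquad
\det M=\tfrac23\bigl(b_3(d_2-\gamma d_3)-d_1(b_2-\gamma b_4)\bigr).
\]
\end{prop}

\begin{proof}
The $X$-arcs join $(-x,y)$ to $(x,y)$, so the construction in Section \ref{redproof} gives $w=y$. By \eqref{scheme}, along a $Y$-arc $x$ decreases at unit speed from $h-A$ to $-h-A$. The time averages over the arc therefore satisfy $\langle x\rangle=-A$, $\langle Y_2\rangle=B$ and $\langle Y_3\rangle=0$.

Give $h,\omega$ weights $1,2$, and neglect terms of weight at least $3$. Along the arc, $y=\omega+b_1(h^2-x^2)/2$ and $z=\gamma(x^2-h^2)/2$. With $\rho=h^2/2$ this gives $\langle x^2\rangle=\frac23\rho$, $\langle y\rangle=\omega+\frac23b_1\rho$ and $\langle z\rangle=-\frac23\gamma\rho$. So the linear part of $W_0$ is
\[
A=\tfrac23(b_1d_1+d_2-\gamma d_3)\rho+d_1\omega,\qquad
B=-b_1A+\tfrac23(b_2+b_1b_3-\gamma b_4)\rho+b_3\omega .\qedhere
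\]
\end{proof}

For example, the piecewise linear system $X=(1,0,-x)$, $Y=(-1,z,-x-y)$ has $\tr M=0$ and $\det M=2/3$. Its T-singularity is of Hopf type, and hence wild.

\subsection{A horseshoe in the semi-linear cusp-fold model}

The model of \cite[Section 4.1]{CCG} is $X=(1,x+\alpha,-y)$, $Y=(-1,-\beta,-x-by)$. After a translation in $x$ it reads
\begin{equation}\label{toymodel}
X=(1,x,-y),\qquad Y=(-1,-\beta,\alpha-x-by).
\end{equation}

\begin{prop}\label{toy}
Let $0<\alpha<\beta$ and $b=-1/(\beta+\nu)$. For all small $\nu>0$, system \eqref{toymodel} has a hyperbolic crossing horseshoe on which the return map is conjugate to the shift on the binary sequences without two consecutive zeros. In particular, it has a hyperbolic $k$-loop CLC for every $k\ge1$.
\end{prop}

\begin{proof}
We describe each arc by the values of $x$ at its ends. Along $X$, the function $y-x^2/2$ is constant. An orbit that leaves $\s$ at $x=v$ is on $\s$ again at $x=u>v$ exactly when this constant is $-(u^2+uv+v^2)/6$. In that case
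\[
z=\tfrac16(x-v)(u-x)(x+u+v).
\]
This is an $X$-arc, transverse to $\s$ at both ends, if $u+2v>0$.

Along $Y$, the function $k_Y=y-\beta x$ is constant, and $\dot z=\alpha-bk_Y-(1+b\beta)x$ with $1+b\beta>0$. So for all $u>v$ there is a $Y$-arc from $x=u$ to $x=v$, transverse at both ends. It has $k_Y=-\alpha(\beta+\nu)+\nu(u+v)/2$.

Let the $k$-th $X$-arc go from $v_k$ to $u_k$, and the next $Y$-arc from $u_k$ to $v_{k+1}$. Put
\[
E(u,v)=\tfrac12u^2-\beta u+\alpha\beta-\tfrac16(u^2+uv+v^2).
\]
The values of $y$ match at the junctions if and only if
\begin{equation}\label{rec}
E(u_k,v_k)=\nu\Bigl(\frac{u_k+v_{k+1}}2-\alpha\Bigr),\qquad
E(v_k,u_k)=\nu\Bigl(\frac{u_{k-1}+v_k}2-\alpha\Bigr).
\end{equation}
A solution of \eqref{rec} is a crossing orbit provided that
\begin{equation}\label{adm}
u_k>v_k,\qquad u_k+2v_k>0,\qquad u_k>v_{k+1}\qquad\text{for all }k.
\end{equation}

At $\nu=0$ the equations for different $k$ decouple. Since $E(u,v)-E(v,u)=(u-v)(\frac{u+v}2-\beta)$, they have the solutions
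\[
q^0=(\alpha,\alpha),\qquad q^1=(\beta+s,\beta-s),\qquad s=\sqrt{3\beta(\beta-\alpha)}.
\]
Note that $\beta-s<\alpha<\beta+s$ and $s<3\beta$. Both solutions are nondegenerate. At $q^0$ the Jacobian determinant is $\beta(\beta-\alpha)$. At $q^1$ the difference of the equations has gradient $(s,s)$, and $E(\beta+t,\beta-t)=t^2/3-\beta(\beta-\alpha)$ has a simple zero at $t=s$.

By the Implicit Function Theorem, for bounded $u_{k-1},v_{k+1}$ and small $\nu$, equations \eqref{rec} are equivalent near $q^i$ to
\begin{equation}\label{cross}
(u_k,v_k)=\mathcal G_i(u_{k-1},v_{k+1}),\qquad \mathcal G_i=q^i+O(\nu)\ \text{ in }C^1.
\end{equation}
Given $(i_k)\in\{0,1\}^{\mathbb Z}$, the equations \eqref{cross} with $i=i_k$ define a contraction in the supremum norm. Its fixed point is $O(\nu)$-close to $(q^{i_k})$. If two symbol sequences agree for $|k|\le N$, the solutions differ at $k=0$ by $O((C\nu)^N)$. So the solution depends continuously on the sequence.

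Suppose that $(i_k)$ has no two consecutive zeros. All inequalities \eqref{adm} then hold strictly at $\nu=0$, except $u_k>v_k$ when $i_k=0$. For this one, subtract the equations \eqref{rec}:
\[
(u_k-v_k)(2\beta+\nu-u_k-v_k)=\nu(u_{k-1}-v_{k+1}).
\]
The second factor on the left is close to $2(\beta-\alpha)>0$. Since $i_{k\pm1}=1$, the right side is $\nu(2s+O(\nu))>0$. Hence $u_k>v_k$.

For $\nu>0$, the values $(u_{k-1},v_k)$ are affine coordinates of the first point of a $Y$-arc. In these coordinates the return map is $(u_{k-1},v_k)\mapsto(u_k,v_{k+1})$. A point determines its whole crossing orbit, so the coding is injective and is a conjugacy.

It remains to prove hyperbolicity. For small $\nu$, tangent vectors satisfy, by \eqref{cross},
\[
\max(|\delta u_k|,|\delta v_k|)\le\tfrac12\max(|\delta u_{k-1}|,|\delta v_{k+1}|).
\]
Thus the cone $|\delta v|\ge|\delta u|$ is mapped strictly into itself, and its vectors are at least doubled in the maximum norm. The inverse map does the same to the cone $|\delta u|\ge|\delta v|$. Finally, the periodic words $1$ and $01^{k-1}$, $k\ge2$, give the cycles.
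\end{proof}

\section{Proofs of the main results}

\subsection{Proof of Theorem \ref{reduction}}\label{redproof}

We construct $W$, then realize its perturbations, and finally compare $\varphi$ with a flow.

\subsubsection{Step 1: The midpoint scheme}

For $q\in\s$, divide the value of $f$ along the $X$-orbit of $q$ by the time $t$. Since $X^2f\ne0$, the quotient has a unique small zero $t(q)$, which is smooth in $q$. Flowing for this time defines a smooth involution $\sigma_X$ of $\s$ near $p$. It fixes the tangency set and exchanges the ends of each $X$-arc near $p$. At a tangency point its derivative is a reflection with $(-1)$-eigenvector $X$. Define $\sigma_Y$ in the same way.

Fix affine coordinates $(s,w^0)$ on $\s$, centered at $p$, with $X_0(p)=\partial_s$. Set
\[
x=\tfrac12(s-s\circ\sigma_X),\quad w=\tfrac12(w^0+w^0\circ\sigma_X),\qquad
h=\tfrac12(x-x\circ\sigma_Y),\quad \omega=\tfrac12(w+w\circ\sigma_Y).
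\]
For $Z_0$, both reflections at $p$ have $(-1)$-eigenvector $\partial_s$. Hence $dw=d\omega=dw^0$ and $dx(\partial_s)=dh(\partial_s)=1$ at $p$. So $(x,w)$ and $(h,\omega)$ are coordinate systems, also for $Z$ near $Z_0$. In them,
\[
\sigma_X(x,w)=(-x,w),\qquad \sigma_Y(h,\omega)=(-h,\omega).
\]
The $X$-arcs go from $x<0$ to $x>0$. By anticollinearity, the $Y$-arcs go from $h>0$ to $h<0$.

Let $\varphi=\sigma_X\sigma_Y$ and $(x',w')=\varphi(x,w)$. Then $x'=-x\circ\sigma_Y$ and $w'=w\circ\sigma_Y$. Thus $h=(x+x')/2$ and $\omega=(w+w')/2$. Moreover, $x'-x$ is even in $h$ and $w'-w$ is odd in $h$. By Whitney's theorem on even functions \cite{Wh},
\[
x'-x=2A(h^2/2,\omega),\qquad w'-w=2hB(h^2/2,\omega),
\]
with $A,B$ smooth on $\{\rho\ge0\}$. We extend them to $\rho<0$ by Seeley's linear operator \cite{Se}. These operations are continuous and preserve smooth dependence on parameters. This proves \eqref{scheme}. For $Z_0$ we have $A(0)=0$ because $p$ is fixed, and $B(0)=0$ because $dw'=dw$ at $p$.

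A point starts a loop with all three ends in $\s^c$ if and only if $x>0$, $h>0$ and $x'>0$. The middle inequality follows from the other two. This proves (a).

\subsubsection{Step 2: Realization}

Let $\kappa$ be a compactly supported diffeomorphism of $\s$ close to the identity. Extend it by $(q,z)\mapsto(q+\chi(z)(\kappa(q)-q),z)$, where $\chi$ is a bump function equal to $1$ near $0$. Pull $Y$ back by this extension, and keep $X$. Since $z$ is preserved, $\sigma_Y$ is replaced by $\kappa^{-1}\sigma_Y\kappa$.

Let $\psi_W(h,\omega)=(h-A,\omega-hB)$, so that $\sigma_Y\psi_W(h,\omega)=\psi_W(-h,\omega)$. Given a perturbation $W'$ of $W$, take $\kappa=\psi_W\psi_{W'}^{-1}$. The new involution sends $\psi_{W'}(h,\omega)$ to $\psi_{W'}(-h,\omega)$, so its averaged field is $W'$. This proves (b). Note that $Y$ is unchanged at the parameters where $W'=W$.

We shall also use the case in which $\kappa$ is supported in $\{h>0\}$. Since $\sigma_Y$ maps this set to $\{h<0\}$, where $\kappa$ is the identity,
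\begin{equation}\label{kick}
\text{the new return map on }\{h>0\}\text{ is }\varphi\circ\kappa .
\end{equation}

\subsubsection{Final Step: Flow models}

Let $\hW_\mu$ be a smooth family of vector fields with $\hW_0(0)=0$, and define $V_\mu$ by \eqref{V}. The reflection $\sigma_X$ reverses $V_\mu$, so $\sigma_X\circ\exp V_\mu$ is an involution. For $\mu=0$ its derivative at $0$ is a reflection with $(-1)$-eigenvector $\partial_x$. By Step 1, $\exp V_\mu$ has the form \eqref{scheme} for some averaged field, which we call $\mathcal S(\hW_\mu)$. The operator $\mathcal S$ is continuous.

We say that $\hW_\mu$ is a \textbf{flow model} of an unfolding $Z_\mu$ if $W_\mu-\mathcal S(\hW_\mu)$ is flat at $(\rho,\omega,\mu)=0$.

\begin{lemma}\label{model}\leavevmode
\begin{itemize}
\item[(i)] Every unfolding of $Z_0$ has a flow model, and $D\hW_0(0)=M$.
\item[(ii)] Let $\hW'_\mu$ be close to a flow model $\hW_\mu$, with $\hW'_0(0)=0$. Then $\hW'_\mu$ is a flow model of a family $Z'_\mu$ close to $Z_\mu$. If $\hW'_0=\hW_0$, then $Z'_0=Z_0$.
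\end{itemize}
\end{lemma}

\begin{proof}
On formal series in $(x,w,\mu)$, give $x$ weight $1$ and $w,\mu$ weight $2$. Let $A^{(1)},B^{(1)}$ be the linear parts of $A,B$ in $(\rho,\omega,\mu)$. By \eqref{scheme},
\[
x'-x=2A^{(1)}(x^2/2,w,\mu)+(\text{weight}\ge3),\qquad
w'-w=2xB^{(1)}(x^2/2,w,\mu)+(\text{weight}\ge4).
\]
So the operator $\varphi^*-\mathrm{Id}$ raises weights. The series $\log\varphi^*$ therefore converges formally to a derivation $V$ with $V\mu=0$. The leading terms of $Vx$ and $Vw$ are those just displayed.

From $\sigma_X\varphi\sigma_X=\varphi^{-1}$ we get $(\sigma_X)_*V=-V$. Thus $Vx$ is even in $x$ and $Vw$ is odd in $x$. This means that $V$ has the form \eqref{V} for a formal field with the same linear part as $W$. By Borel's theorem, that field is the Taylor series of a smooth family $\hW_\mu$. Then $\exp V_\mu$ and $\varphi_\mu$ have the same Taylor series, and so do their averaged fields. This proves (i).

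For (ii), use Step 2 to realize $W_\mu+\chi\cdot(\mathcal S(\hW'_\mu)-\mathcal S(\hW_\mu))$, where $\chi$ is a fixed bump function of $(\rho,\omega,\mu)$ equal to $1$ near $0$.
\end{proof}

It remains to prove the invariance in (c). Put $\pi(x,w)=(r,w)$, where $r=x^2/2$. Then
\begin{equation}\label{push}
D\pi\cdot V=2x\,\hW\circ\pi .
\end{equation}
The formal field $V=\log\varphi^*$ does not depend on the coordinates. Any other coordinates in which $\sigma_X$ has the same form, and $x$ the same sign, are $(x\,e(r,w),\widetilde w(r,w))$ with $e>0$. By \eqref{push}, $\hW$ is then replaced by the image of $\hW/e$ under $(r,w)\mapsto(re^2,\widetilde w)$. \qed

\subsection{Proof of Theorem \ref{dichotomy}(i)}

We construct a Lyapunov function for $W$, and show that it increases along every loop, however short.

\subsubsection{Step 1: A Lyapunov function}

Suppose first that $M=\operatorname{diag}(0,M')$ in linear coordinates $(s,u)$, with $M'$ hyperbolic. Choose a quadratic form $\mathcal Q$, in general indefinite, with $D\mathcal Q(v)M'v\ge|v|^2$.

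Given a small $\e>0$, we have $\|DW-M\|\le\e$ on a small ball, for all $Z$ close to $Z_0$. There $W^h=0$ defines a curve $u=u_*(s)$ with $u_*'=O(\e)$. Put $v=u-u_*(s)$ and $g(s)=W^c(s,u_*(s))$. Then
\[
W^c=g(s)+O(\e|v|),\qquad W^h=M'v+O(\e|v|).
\]
The function $L=\int_0^sg+\mathcal Q(v)$ satisfies
\begin{equation}\label{lyap}
DL\cdot W=gW^c+D\mathcal Q(v)(W^h-u_*'W^c)\ge(1-C\e)(g^2+|v|^2)\ge c|W|^2 .
\end{equation}
The constant $c>0$ and the $C^2$ norm of $L$ are uniform in $Z$. If $M$ is hyperbolic, omit $s$ and $g$, and let $v$ be the displacement from the unique zero of $W$. Then \eqref{lyap} holds again.

\subsubsection{Step 2: Recurrent orbits}

Consider a loop from $(x,w)$ to $(x',w')$. Let $P=\pi(x,w)$, $P'=\pi(x',w')$ and $Q=(h^2/2,\omega)$, and let $e_1$ be the unit vector in the $\rho$ direction. Formula \eqref{scheme} gives the exact identities
\begin{equation}\label{mid}
P=Q-hW(Q)+\tfrac12A(Q)^2e_1,\qquad P'=Q+hW(Q)+\tfrac12A(Q)^2e_1 .
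\end{equation}
Integrate $DL$ along the segment from $P$ to $P'$. With $W=W(Q)$, we get
\[
L(P')-L(P)=2h\,DL(Q)\cdot W+O\bigl(h|W|^2(h+|W|)\bigr)\ge c\,h\,|W|^2,
\]
once the neighborhoods of $p$ and $Z_0$ are small enough.

Since $h>0$, the function $L\circ\pi$ is nondecreasing along crossing orbits. On a recurrent orbit it must be constant. Then $W(Q)=0$, and the loop is closed. So $p$ is tame, and the crossing cycles near $p$ correspond bijectively to the zeros of $W$ with $\rho>0$.

\subsubsection{Final Step: Counting cycles}

If $M$ is invertible, $W$ has exactly one zero near $0$. Otherwise the zeros of $W$ correspond to those of $g$. If $m<\infty$, then $g^{(m)}\ne0$ near $0$, and Rolle's theorem allows at most $m$ zeros.

Conversely, let $k\le m$ be finite. We first perturb $W_0$ so that it has $k$ hyperbolic zeros close to $0$. If $m=1$ there is nothing to do. Otherwise, let $g_0$ be the function $g$ of $W_0$, and choose distinct points $s_1,\dots,s_k$ near $0$. The polynomial of degree less than $k$ that interpolates $g_0$ at these points tends to zero as they tend to $0$. Subtract it from $W_0^c$, and add a small multiple of $\prod(s-s_i)$ so that the $s_i$ are simple zeros of the new $g$. At the corresponding zeros of $W$, the matrix $DW$ has $n-2$ eigenvalues close to those of $M'$. The last one is real and nonzero.

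Now translate the field slightly in the direction $e_1$, so that these zeros lie in $\{\rho>0\}$. Cut off the perturbation and apply Theorem \ref{reduction}(b). By \eqref{mid}, the derivative of the return map at each of the $k$ cycles is conjugate to $(\mathrm{Id}+hDW)(\mathrm{Id}-hDW)^{-1}$. It has no eigenvalue on the unit circle. \qed

\subsection{Proof of Theorem \ref{hopf}}\label{hopfproof}

The two-parameter unfoldings of $Z_0$ form a Baire space. For $j\ge1$, let $\mathcal O_j$ consist of the unfoldings with the following property. For some $\mu^*$ with $|\mu^*|<1/j$, the return maps along the line $\mu_2=\mu_2^*$ have a generic tangency at $\mu^*$, the number $\lambda\Lambda-1$ has the sign of $\ell$, and the closure of the orbit of tangency consists of crossing orbits at distance less than $1/j$ from $p$.

Each $\mathcal O_j$ is open. By Theorem \ref{NMV}, every unfolding in $\bigcap_j\mathcal O_j$ has the required property. So it suffices to prove that $\mathcal O_j$ is dense. We do this by finitely many arbitrarily small perturbations, none of which changes $Z_0$.

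\subsubsection{Step 1: A separatrix loop}

Take any unfolding and a flow model $\hW_\mu$, in the variables $P=(r,w)$. Since $M$ is invertible, $\hW_\mu$ has a unique equilibrium near $0$. Let $\varrho(\mu)$ be its $r$-coordinate and $\tau(\mu)$ the trace of the linear part there.

Adding $\delta(-\mu_1Me_1+\mu_2P)$ to $\hW_\mu$ changes the Jacobian matrix of $(\varrho,\tau)$ at $\mu=0$ by $\delta\left(\begin{smallmatrix}1&0\\ *&2\end{smallmatrix}\right)$. The new matrix is invertible for all small $\delta\ne0$. By Lemma \ref{model}(ii), we may therefore assume that $(\varrho,\tau)$ are coordinates in the parameter plane.

Apply the Andronov--Hopf theorem, with $\varrho$ as an extra parameter. For small $\varrho$ and small amplitude $a>0$, it gives a value $\tau=O(a^2)$ and a periodic orbit $\gamma$ of $\hW_\mu$. Its multiplier $J>0$ is such that $J-1$ has the sign of $\ell$. When centered at the equilibrium and divided by $a$, the curve $\gamma$ converges in $C^2$ to a fixed ellipse as $(\varrho,a)\to0$. So $r|_\gamma$ has a unique and nondegenerate minimum, of value $\varrho-a(c_*+o(1))$ for some $c_*>0$.

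For each small $\varrho>0$, choose $a$ by the intermediate value theorem so that this minimum is zero. Let $\mu^*$ be the resulting parameter. Then $|\mu^*|$ is comparable to $\varrho$, and $\gamma$ lies within $O(\varrho)$ of the origin. By \eqref{push},
\[
\Gamma=\pi^{-1}(\gamma)\cap\{x\ge0\}
\]
consists of an equilibrium of $V=V_{\mu^*}$ on $\{x=0\}$ and a homoclinic orbit in $\{x>0\}$. On $\Gamma$ we have $x=O(\sqrt\varrho)$ and $w=O(\varrho)$. Hence the values $(h^2/2,\omega)$ that $\exp V$ associates with points near $\Gamma$ are $O(\varrho)$.

Let $\chi_\varrho$ be a bump function of $(\rho,\omega,\mu)$ that equals $1$ near these values and $\mu=\mu^*$, vanishes for $\mu$ near $0$, and is supported within $O(\varrho)$ of the origin. We can take its derivatives of order $k$ to be $O(\varrho^{-k})$. By flatness,
\[
\chi_\varrho\cdot\bigl(\mathcal S(\hW_\mu)-W_\mu\bigr)\longrightarrow0\quad\text{in }C^\infty\text{ as }\varrho\to0 .
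\]
Fix a small $\varrho$, add this term to $W_\mu$, and apply Theorem \ref{reduction}(b). For the new family, $\varphi_{\mu^*}=\exp V$ on a neighborhood of $\Gamma$.

\subsubsection{Step 2: The return map near the loop}

Let $S$ be a short transversal to $\gamma$ at a point where $r>0$. For a point of $S$, let $I$ be the minimum of $r$ during the next turn of its $\hW_{\mu^*}$-orbit. On $\gamma$ this minimum is nondegenerate, and $dr\ne0$ at it. So $I$ is a smooth coordinate on $S$. The Poincar\'e map of $\hW_{\mu^*}$ is smooth and has the form $\mathcal P(I)=JI+O(I^2)$.

Lift $S$ to $\{x>0\}$. For small $I>0$, the $V$-orbit stays in $\{x>0\}$ and first returns to $S$ at $\mathcal P(I)$, after a time $T(I)$.

\begin{lemma}\label{time}
We have $T(I)\to\infty$ as $I\to0^+$. There is $K>0$ such that $T(\eta\iota)-T(\eta)\to-K\log\iota$ as $\eta\to0^+$, in $C^\infty$ on compact subsets of $\{\iota>0\}$.
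\end{lemma}

\begin{proof}
By the Morse lemma with a parameter, the orbits can be parametrized near the minimum so that $r=I+s^2/2$ for $|s|\le s_0$. By \eqref{push}, the time element of $V$ is that of $\hW_{\mu^*}$ divided by $2\sqrt{2r}$. Therefore
\[
T(I)=T_0(I)+\int_{-s_0}^{s_0}\frac{e(s,I)\,ds}{\sqrt{s^2+2I}},
\]
with $T_0$ and $e>0$ smooth. This gives the first claim. Differentiating and substituting $s=\sqrt\eta\,u$, we get
\[
\partial_\iota\bigl[T(\eta\iota)\bigr]=O(\eta|\log\eta|)-\int_{|u|\le s_0/\sqrt\eta}\frac{e(\sqrt\eta\,u,\eta\iota)\,du}{(u^2+2\iota)^{3/2}}\longrightarrow-\frac{e(0,0)}{\iota}.
\]
Dominated convergence applies in the same way to all further derivatives in $\iota$. Take $K=e(0,0)$.
\end{proof}

Use flow-box coordinates $(\theta,I)$, where $\theta\in[-1,2]$ is the $V$-time from $S$. If $S$ is short, the box is embedded and lies in $\{x>0,\ h>0\}$. Let $g$ be a smooth function supported in $(0,1)$, and let $\chi(I)$ be a fixed bump function equal to $1$ near $0$. Define
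\[
\kappa(\theta,I)=\bigl(\theta,\ I+\eta\chi(I)g(\theta)\bigr).
\]
For fixed $g$, $\kappa$ tends to the identity as $\eta\to0$. By \eqref{kick}, $\widetilde\varphi=\exp V\circ\kappa$ is then the return map of a small perturbation.

Take a point with $\theta\in(0,1)$ and $I>0$ small. It is first moved to the level $\bar I=I+\eta g(\theta)$, which we assume positive. It then follows the flow until it has crossed $S$ again. Hence, for an integer $N$,
\[
\widetilde\varphi^N(\theta,I)=\bigl(\theta+N-T(\bar I),\ \mathcal P(\bar I)\bigr)
\]
whenever the first component on the right lies in $(0,1)$. All intermediate points lie in $\{x>0\}$ and close to $\Gamma$, so they correspond to crossing loops.

By Lemma \ref{time} there are $\eta_N\to0$ with $T(\eta_N)=N$ for all large $N$. Take $\eta=\eta_N$ and $I=\eta_N\iota$. As $N\to\infty$, the maps $\widetilde\varphi^N$ converge to
\begin{equation}\label{limit}
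F(\theta,\iota)=\Bigl(\theta+K\log\bigl(\iota+g(\theta)\bigr),\ J\bigl(\iota+g(\theta)\bigr)\Bigr).
\end{equation}
The convergence is $C^\infty$ on compact sets on which $\iota$ and $\iota+g(\theta)$ are positive and both values of $\theta$ lie in $(0,1)$. It also holds jointly in any parameter on which $g$ depends smoothly.

\subsubsection{Step 3: A homoclinic tangency}

The function $g$ is still free. Choose $\Lambda\ge\max(2,2J)$ such that $\log J/\log\Lambda$ is irrational, and put $\lambda=J/\Lambda\le\frac12$. The pair $(\lambda,\Lambda)$ has no resonances. Take a smooth family of functions $G_c$ with
\[
G_c(\zeta)=(\Lambda+\lambda)\zeta\quad\text{for }|\zeta|\le\tfrac34,\qquad
G_c(\zeta)=2\lambda\zeta+c-(\zeta-1)^2\quad\text{for }|\zeta-1|\le\tfrac18,
\]
and let $H_c(\xi,\zeta)=(\zeta,G_c(\zeta)-J\xi)$.

On the strip $|\zeta|\le\frac34$ this map is linear, with multipliers $\lambda$ and $\Lambda$. For $|t-1|\le\frac18$, the point $(t/\Lambda,t)$ lies on the unstable manifold of the origin, and $(t,\lambda t)$ lies on the stable manifold. Moreover,
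\[
H_c(t/\Lambda,t)=\bigl(t,\ \lambda t+c-(t-1)^2\bigr).
\]
So $H_c$ has a generic tangency at $c=0$. The pieces of invariant manifolds involved lie in $(-2,2)^2$.

For small $\delta>0$, introduce coordinates $(\xi,\zeta)\in[-2,2]^2$ by
\[
\theta=\tfrac12+\delta\zeta,\qquad \iota=J\Bigl(1+\frac\delta K(\zeta-\xi)\Bigr).
\]
Choose $g=g_c$, supported in $(0,1)$, such that
\[
g_c(\tfrac12+\delta\zeta)=1-J+\frac\delta K\bigl(G_c(\zeta)-(1+J)\zeta\bigr)\qquad\text{for }|\zeta|\le2 .
\]
Then $\iota+g_c(\theta)=1+\frac\delta K(G_c(\zeta)-J\xi-\zeta)$. By \eqref{limit}, the image $(\xi',\zeta')$ under $F$ satisfies
\[
\zeta'=G_c(\zeta)-J\xi+O(\delta),\qquad \zeta'-\xi'=G_c(\zeta)-J\xi-\zeta .
\]
Thus $F=H_c+O(\delta)$, together with all derivatives in $(\xi,\zeta,c)$.

Fix a small $\delta$. For all large $N$, the family $c\mapsto\widetilde\varphi^N$ has a generic tangency at some $c_N$ near $0$. The product of the multipliers of its saddle is close to $J$.

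\subsubsection{Final Step: Density}

It remains to unfold this tangency with the parameter $\mu_1$. Regard $\kappa$ as a diffeomorphism of $\s$ depending on $\eta$ and $c$. Multiply $\eta=\eta_N$ by a fixed bump function of $\mu$, equal to $1$ near $\mu^*$ and to $0$ near $0$. Put $c=c_N+d\cdot(\mu_1-\mu_1^*)$ with $d\in\{0,1\}$, and pull $Y_\mu$ back as in Step 2 of Section \ref{redproof}. This perturbation of the family tends to zero as $N\to\infty$.

The speed at which $\mu_1$ unfolds the tangency is an affine function of $d$, with nonzero slope by Step 3. So it is nonzero for at least one of the two values of $d$. If $\varrho$ was chosen small enough, the resulting family lies in $\mathcal O_j$. \qed

\begin{remark}\label{optimal}
In Theorem \ref{threshold}(ii), the residual subset cannot be replaced by an open one. Remove the flat term $W_\mu-\mathcal S(\hW_\mu)$ on a whole small neighborhood of $(\rho,\omega,\mu)=0$. This is an arbitrarily small perturbation. Afterwards the return maps near the singularity are time-one maps of planar flows, and these have no horseshoes.
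\end{remark}

\subsection{Proof of Theorem \ref{dichotomy}(ii)}

By definition, the systems for which $p$ is wild form a closed set. By Lemma \ref{model}(ii), we may therefore replace a flow model $\hW$ of $Z_0$ by any arbitrarily close field that vanishes at $0$.

The matrix $M$ has an invariant plane on which both eigenvalues are purely imaginary or zero. Perturb its restriction to this plane and the map induced on the quotient, and then conjugate by a matrix close to the identity. In this way we arrange that $M$ has exactly two eigenvalues on the imaginary axis, that they are nonzero, and that $dr$ does not vanish identically on their plane.

By Borel's theorem, the formal center manifold of $\hW$ is the Taylor series of a smooth surface $\mathcal C$. The component of $\hW$ normal to $\mathcal C$ is flat at $0$ along $\mathcal C$. After a flat change, $\hW$ is still a flow model and is tangent to $\mathcal C$. Adding a small field of order three tangent to $\mathcal C$, we make the first Lyapunov coefficient of $\hW|_{\mathcal C}$ nonzero. For $n=3$, $\mathcal C$ is the whole plane, and Theorem \ref{hopf} finishes the proof.

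For $n>3$, the surface $\mathcal C$ is a graph over $r$ and one of the coordinates $w_i$. So $\pi^{-1}(\mathcal C)$ is a smooth invariant surface, with coordinates $(x,w_i)$, on which $V$ has the planar form \eqref{V}. Start with the constant unfolding, and carry out Steps 1--3 of Section \ref{hopfproof} on this surface. In Step 1, extend the added terms to fields on $\R^{n-1}$ tangent to $\mathcal C$. The flat term is removed in the full space, exactly as before. In Step 2, extend $\kappa$ to $\s$ by a cutoff in the normal directions, so that it preserves the surface.

For $c$ close to $c_N$ on the appropriate side, the return map restricted to the surface has a transverse homoclinic point. By the Smale--Birkhoff theorem, the perturbed system has a crossing horseshoe. It lies close to $\Gamma$, and hence as close to $p$ as we wish. \qed

\subsection{Proof of Theorem \ref{threshold}}

\emph{(i)} Consider the space of jets of pairs $(X,Y)$ at points of $\s$, of a fixed high order. Let $\mathcal N$ be the set where $Xf=Yf=0$ and $X,Y$ are linearly dependent. It is an irreducible algebraic set of codimension $2+(n-2)=n$. Let $\mathcal B\subset\mathcal N$ be the union of two parts: the jets with $X^2f\cdot Y^2f=0$, and the anticollinear invisible two-folds for which $M$ is not hyperbolic.

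The first part is a proper algebraic subset of $\mathcal N$. The second part is semialgebraic. Indeed, the affine coordinates in Section \ref{redproof} can be chosen to depend semialgebraically on $X(p)$, and in these coordinates the Taylor coefficients of $\sigma_X$, $\sigma_Y$ and $W$ are rational functions of the jet. By Theorem \ref{reduction}(b), the second part has empty interior in the manifold of anticollinear invisible two-folds. Hence $\mathcal B$ is a finite union of submanifolds of codimension at least $n+1$.

For a one-parameter family, the pairs $(p,\mu)$ form a manifold of dimension $n$. By Thom's transversality theorem, the jets of a residual set of families avoid $\mathcal B$. In such a family, each point is either covered by Lemma \ref{trivial}, or is an anticollinear invisible two-fold with $M$ hyperbolic. In the second case Theorem \ref{dichotomy}(i) applies with $m=1$.

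\medskip
\noindent\emph{(ii)} Take $Z_0$ with a T-singularity of Hopf type and $\ell<0$. By Theorem \ref{reduction}(b), it has an unfolding for which
\[
(\rho,\omega,\mu)\longmapsto\bigl(W_\mu(\rho,\omega),\ \rho,\ \tr DW_\mu(\rho,\omega)\bigr)\in\R^4
\]
has a nondegenerate zero at the origin. For each family in a neighborhood $\mathcal W$ of this unfolding, the map has a unique zero near the origin, which depends continuously on the family.

At this zero we have $h=x=0$ and $B=0$. So it is an anticollinear invisible two-fold $p'$ of some $Z_{\mu'}$. It is of Hopf type, and its index is negative by continuity. By Theorem \ref{dichotomy} it is wild.

Define $\mathcal O_j\subset\mathcal W$ as in Section \ref{hopfproof}, with $(p',\mu')$ in place of $(p,0)$. These sets are open. The perturbations constructed there leave $Z_{\mu'}$, and therefore $(p',\mu')$, unchanged. So the sets are dense as well, and their intersection is the required residual set. \qed

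\subsection{Proof of Theorem \ref{cusp}}

By transversality we may use $(a_0,c_0,c_1)$ as parameters. Rescale by
\[
(x,y,z,t)=(\e\bar x,\e^2\bar y,\e^3\bar z,\e\bar t),\qquad
(a_0,c_0,c_1)=(\e\bar a_0,\e^2\bar c_0,\e\bar c_1).
\]
By \eqref{cuspform}, as $\e\to0$ the rescaled fields converge, in $C^\infty$ on compact sets of variables and parameters, to
\[
\bar X=(1,\bar x,-\bar y),\qquad
\bar Y=(-1,\ \bar a_0+a_1\bar x,\ \bar c_0+\bar c_1\bar x+c_2\bar x^2+c_3\bar y).
\]
Here $a_1,c_2,c_3$ are evaluated at $\mu=0$.

The field $\bar Y$ does not depend on $\bar z$. Multiplying its last component by a positive constant therefore does not change the ends of its arcs. So the return map of the limit system depends only on
\[
\mathbf v=\bigl(\bar a_0,\ \bar c_0/c_3,\ \bar c_1/c_3;\ a_1,\ c_2/c_3\bigr).
\]
Fix $\alpha,\beta$ and $b<0$ as in Proposition \ref{toy}. At $\mathbf v_0=(-\beta,\alpha/|b|,-1/|b|;0,0)$, the return map is that of \eqref{toymodel}.

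The arcs of the horseshoe of \eqref{toymodel} form a compact family and are transverse to $\s$ at their ends. Near the horseshoe, the return map thus varies continuously in $C^1$ with the vector fields. Hyperbolic sets persist under such perturbations. Hence there are $\delta_0>0$ and a closed ball $\mathcal K\subset\R^3$ such that the horseshoe exists, with the same coding, for all $\mathbf v\in\mathcal K\times[-\delta_0,\delta_0]^2$.

Now let the singularity satisfy the hypotheses of the theorem. By persistence and the compactness of $\mathcal K$, there is $\e_0>0$ such that the rescaled system has this horseshoe whenever $0<\e<\e_0$ and $(\bar a_0,\bar c_0/c_3,\bar c_1/c_3)\in\operatorname{int}\mathcal K$. The corresponding parameters form an open set that accumulates at $0$. In the original coordinates the horseshoe lies within $O(\e)$ of $p$, and hence in $U$ if $\e_0$ is small. \qed

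\end{document}
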